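# Wave turbulence with prescribed dynamics in exciton–polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a pump with two intensities drives an exciton–polariton condensate into weak turbulence when the contrast between the intensities is large. This letter proves that any nonzero contrast can sustain such a state, provided that the pattern is suitably designed and energy relaxation is absent or sufficiently weak. A static two-level pump can create a stable state that is arbitrarily close to a Gaussian random wave field, with all intensity moments $g_q$ approaching $q!$ and with any prescribed isotropic spectrum. The state can have an arbitrarily small condensate fraction and arbitrarily many positive Lyapunov exponents. More generally, the pattern can make the mode amplitudes follow any chosen finite-dimensional flow to any accuracy.

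*Introduction.* A matter field can be turbulent in several ways. Its vortices may be well separated (superfluid turbulence), their cores may overlap (strong turbulence), or the field may dissolve into weakly interacting waves with Gaussian statistics and no condensate (weak turbulence). Exciton–polariton condensates are a natural place to seek these states, because they are continuously pumped and the shape of the pump is under experimental control.

Their mean-field model is the complex Ginzburg–Landau equation $2(i-\eta)\partial_t\psi=[-\Delta+|\psi|^2+i(\alpha-\sigma|\psi|^2)]\psi$ [1,2]. Here $\alpha(x)$ is the gain, $\sigma$ the nonlinear loss and $\eta$ the energy relaxation. After a change of the time unit it reads

$$\partial_t\psi=(1-i\eta)\left[i\Delta\psi+\alpha\psi-\zeta|\psi|^2\psi\right],\qquad \zeta=\sigma+i. \tag{1}$$

We work in a periodic square. Rescaling its side to $2\pi$ only multiplies $\alpha$ by a constant. The phase space is the Sobolev space $H^2$, and $\|\cdot\|$ denotes the root-mean-square norm.

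Berloff [1] integrated Eq. (1) with a pump taking two values, $\alpha_0$ and $\alpha_0+\alpha_1$. As the contrast $\alpha_1$ grew, the field passed through the three regimes and $g_2=\langle|\psi|^4\rangle/\langle|\psi|^2\rangle^2$ rose to the Gaussian value 2. Spectra $n_k\sim k^{-2}$ and $n_k\sim{\rm const}$ were reported. Later experiments found vortex clustering and Kolmogorov-like spectra [3], and simulations explored stirring and counterflow [4]. Rigorous work on polariton models has treated well-posedness, stationary states and homogeneous solutions [5]. Chaos has been established for other one-dimensional Ginzburg–Landau equations, with broken phase symmetry or third-order dispersion [6,7]. To our knowledge, neither a chaotic attractor nor a stable Gaussian state has been proved for Eq. (1) with a two-level pump.

This letter proves both, at every contrast, and shows that the spectrum and the dynamics can be prescribed. For $m\ge3$ let

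$$Q_m=\{Z\in\mathbb C^m:\ |Z|=1,\ Z\cdot Z=0\}/U(1),$$

where the dot product has no conjugation. This compact manifold has dimension $2m-4$. Every smooth flow on a compact manifold therefore embeds in some $Q_m$ as an attracting invariant set.

**Theorem.** Fix the box and any $\sigma,\alpha_0,\alpha_1>0$. Choose a smooth vector field $X$ on $Q_m$, a fraction $\beta\in(0,1]$, and a probability measure $\nu$ with compact support in $(0,\infty)$.

There is a sequence of static pumps, each taking only the values $\alpha_0$ and $\alpha_0+\alpha_1$, with associated constants $\kappa,T,N,\eta_*>0$, such that for $0\le\eta\le\eta_*$ Eq. (1) has a compact invariant manifold $\mathcal M$. Every solution starting in an $H^2$ neighbourhood of $\mathcal M$ converges exponentially to a solution on $\mathcal M$. Along the sequence, uniformly in $\eta$ and over solutions on $\mathcal M$, we have $\|\psi\|^2=N+o(1)$ and the following.

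**(a) Dynamics.** There are $m$ orthonormal modes whose amplitudes, divided by $\sqrt{\beta N}$, lie within $o(1)$ of a point $\pi(\psi)\in Q_m$. The map $\pi:\mathcal M\to Q_m$ is onto, with tori as fibres. For $0\le s\le1$, $\pi(\psi(t+sT))$ differs by $o(1)$, in $C^1$, from the image of $\pi(\psi(t))$ under the time-$s$ flow of $X$.

**(b) Chaos.** Suppose that $X$ has a hyperbolic attractor with $n$ unstable directions, or the product of one with a rigid rotation of a torus. Then the pumps can be chosen so that an open set of initial data is attracted to orbits with at least $n$ positive Lyapunov exponents.

**(c) Statistics.** Take $x$ uniformly in the box and $t$ uniformly in any interval of length at least one. The field $y\mapsto\psi(x+y/\kappa,t)/\sqrt N$ converges in law, locally uniformly and with all moments, to the circular complex Gaussian field with covariance

$$\int J_0(R|y-y'|)\,\nu_\beta(dR),\qquad \nu_\beta=\beta\delta_1+(1-\beta)\nu .$$

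The values $\sigma=0.3$, $\alpha_0=1/2$, $\eta=0$ of Ref. [1] are covered for every $\alpha_1>0$. The theorem is an existence result: we do not estimate $\kappa$, $T$, $\eta_*$ or the basin of attraction, and we do not claim that a uniform initial state reaches $\mathcal M$. The wavelengths are much shorter than the healing length, so the superfluid and strong regimes are not addressed.

Several ideas are borrowed. Realizing prescribed flows in dissipative equations is due to Poláčik and Vakulenko [8]; here the nonlinearity is fixed and only a binary gain pattern is free. Mode selection by pump shaping comes from laser physics [9]. We also use resonant averaging [7,10], generic sets closed under resonance [11], and Bourgain's derivation of Gaussian statistics from spatial averaging [12].

An invariant manifold is called *normally attracting* if the linearized flow contracts an invariant complement of its tangent bundle exponentially, and faster than any tangent vector. Two standard results will be needed.

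- **Reduction** [13]. Let $F_0$ have a compact manifold of equilibria whose transverse eigenvalues have negative real parts. Then $F_0+\epsilon F_1+O(\epsilon^2)$ has a nearby normally attracting manifold. The field on it is $\epsilon$ times the projection of $F_1$ along the range of $DF_0$, up to $O(\epsilon^2)$ in any fixed $C^r$ norm.
- **Persistence** [13,14]. A compact $C^2$ normally attracting manifold of a smooth map or semiflow in a Hilbert space survives $C^1$-small perturbations. The new manifold is $C^1$-close and locally unique, and nearby orbits converge exponentially to orbits on it. The allowed perturbation depends only on the manifold, its splitting, the rates and local $C^2$ bounds.

*Resonant shells.* We first describe the mechanism in a finite system, which is justified later. Take $M+1$ circles, or shells, with radii proportional to $R_0=1,R_1,\dots,R_M$. On shell $j$ take a set $\Lambda_j$ of $d$ pairs $\pm k_r$ of integer vectors, and put $\Lambda=\bigcup\Lambda_j$. Let $\alpha(x)=\alpha_*(Kx)$, with $K$ a large integer, and consider

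$$\psi=\sum_{k\in\Lambda}u_k\,e^{iKk\cdot x-iK^2|k|^2t}. \tag{2}$$

As $K\to\infty$ only resonant terms survive. The pump couples wave vectors of equal length, and the cubic term couples the vertices of rectangles. For generic $\Lambda$, the only nondegenerate rectangles with three vertices in $\Lambda$ are $(k,l,-k,-l)$ within one shell. Hence, for $k\in\Lambda_j$,

$$\dot u_k=\bar\alpha u_k+(G_ju)_k-\zeta\left[2\|u\|^2u_k+\Pi_j\bar u_{-k}-(|u_k|^2+2|u_{-k}|^2)u_k\right]. \tag{3}$$

Here $\bar\alpha=\alpha_0+\alpha_1/2$ is the mean gain and $\Pi_j=\sum_{k\in\Lambda_j}u_ku_{-k}$. The matrix $G_j$ has zero diagonal, and $(G_j)_{kl}$ is the Fourier coefficient of the pump at $k-l$. Equation (3) is invariant under a separate phase rotation of each shell.

A polynomial map $F:\mathbb C^{m'}\to\mathbb C^{m'}$ with $F(e^{i\theta}Z)=e^{i\theta}F(Z)$ defines a field on $Q_{m'}$ when its components along $Z$ and $\bar Z$ are discarded. Call the field *basic* if

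$$F=AZ+\zeta\,\Theta(Z,Z,\bar Z), \tag{4}$$

with $A$ a real symmetric matrix and $\Theta$ a real, totally symmetric tensor of rank four. We show that Eq. (3) reproduces any basic field.

First choose vectors $\xi_1,\dots,\xi_{d_0}\in\mathbb R^{m'}$ whose averages satisfy

$$\langle\xi\xi^{\mathsf T}\rangle=I,\qquad \langle\xi^{\otimes4}\rangle=\Theta_G+\epsilon\tilde\Theta .$$

Here $\Theta_G$ is the fourth moment of the standard Gaussian, $\epsilon>0$ is fixed, and $\tilde\Theta$ is as close to $\Theta$ as we wish. Such vectors exist because monomials are linearly independent on the unit ball. A small change of the Gaussian density there adds $\epsilon\Theta$ to the fourth moment and leaves the mass and second moment unchanged. We draw a large sample from this density and normalize its second moment. The tensor $\Theta_G$ contributes $2|Z|^2Z+(Z\cdot Z)\bar Z$, which is the zero field on $Q_{m'}$.

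Next put $\mu=m'+M$ and

$$\gamma=\frac{\alpha_1}{1000\,\mu^{3/4}},\qquad N=\frac{\bar\alpha+\gamma}{2\sigma},\qquad N_0=\beta N,\qquad N_j=\frac{(1-\beta)N}{M}\quad(j\ge1).$$

If $\beta=1$, take $M=0$. Otherwise take $M$ so large that

$$|\zeta|N_j\le\gamma/8\qquad(j\ge1). \tag{5}$$

This is possible for every $\alpha_1>0$, since $M^{-1}\ll M^{-3/4}$. Set $\gamma_0=\gamma$ and $\gamma_j=\gamma+\sigma N_j$ for $j\ge1$.

Let $d$ be a large multiple of $d_0$, and assign each $\xi$ to $d/d_0$ pairs of $\Lambda_0$. Define isometries $(\iota_0Z)_{\pm k_r}=\xi_r\cdot Z/\sqrt{2d}$ and, for $j\ge1$ and $z\in\mathbb C$, $(\iota_jz)_k=z/\sqrt{2d}$ on $\Lambda_j$. Take $G_0$ and $G_j$ to be the off-diagonal parts of

$$\iota_0(\gamma+A'/d)\iota_0^\dagger\quad\text{and}\quad\gamma_j\iota_j\iota_j^\dagger,\qquad A'=\tfrac\gamma2\langle|\xi|^2\xi\xi^{\mathsf T}\rangle+\tfrac32N_0\epsilon A .$$

Consider amplitudes that are constant on each $\Lambda_j$ with $j\ge1$, and on each group of pairs sharing a $\xi$. They form an invariant subspace whose dimension does not depend on $d$. In the variables $\sqrt{2d}\,u_k$, Eq. (3) takes the form $F_0+F_1/d+O(d^{-2})$ on this subspace, where $F_0$ is

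$$\dot u_k=\bar\alpha u_k+\gamma_j(\iota_j\iota_j^\dagger u)_k-\zeta\left[2\|u\|^2u_k+\Pi_j\bar u_{-k}\right].$$

Modulo the shell phases, $F_0$ has a manifold of equilibria $Q_{m'}$. On it, shell 0 carries $\sqrt{N_0}\,\iota_0Z$ and shell $j$ carries $\iota_j\sqrt{N_j}$. There are three kinds of transverse perturbation.

1. Those orthogonal to the ranges of the $\iota_j$ decay at a rate of at least $\gamma-|\zeta|\max_j|\Pi_j|\ge7\gamma/8$. Up to $O(1/d)$, the same bound holds in Eq. (3) on the orthogonal complement of the invariant subspace.
2. A perturbation along $\bar Z$ changes $\Pi_0$, which decays at the rate $2\sigma N_0$.
3. Changes in the shell occupations evolve with the matrix $-2\sigma\,{\rm diag}(N_j)B$, where $B$ has the positive definite form $2(\sum_{j\ge0}x_j)^2+\sum_{j\ge1}x_j^2$. All its eigenvalues are negative.

These directions are orthogonal to $Q_{m'}$, so reduction amounts to an orthogonal projection. Removing the diagonal of $G_0$ contributes $-\gamma\langle|\xi|^2\xi\xi^{\mathsf T}\rangle Z/2d$. The last term of Eq. (3) contributes $3\zeta N_0\langle\xi^{\otimes4}\rangle(Z,Z,\bar Z)/2d$. Thus Eq. (3) has a normally attracting torus bundle over $Q_{m'}$ on which

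$$T\dot Z=AZ+\zeta\tilde\Theta(Z,Z,\bar Z)+O(1/d),\qquad T=\frac{2d}{3N_0\epsilon}. \tag{6}$$

On this bundle $u_k=O(d^{-1/2})$, $\Pi_0=O(1/d)$, and the occupations are $N_j+O(1/d)$.

*Prescribing the motion.* Call a field on $Q_m$ *realizable* if it is a $C^2$ limit of fields that basic fields induce on normally attracting manifolds tending to $Q_m\times\{0\}\subset Q_{m'}$. The dimension $m'$ may vary. By persistence, replacing "basic" by "realizable" in this definition gives nothing new. The time scales below are arbitrarily well separated, so persistence holds in $C^2$. We prove that every smooth field is realizable.

Basic fields include all complex symmetric linear maps. Indeed, for real symmetric $B$ the symmetrization of $I\otimes B$ acts on $Q_m$ as a nonzero multiple of $BZ$, and $1$ and $\zeta$ span $\mathbb C$ over $\mathbb R$.

**Lemma 1.** Let $\mathcal V$ be a real linear space of realizable polynomial maps in each dimension. Assume that it contains the complex symmetric linear maps and is closed under adding and relabelling coordinates. Suppose that $F_1\in\mathcal V$ has the form

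$$F_1(Z,w)=\big(R(Z)[w]+O(|w|^2),\ S(Z)+O(|w|)\big),$$

with $R$ real-linear in $w$. Then $F_2+R[\chi S]$ is realizable for every $F_2\in\mathcal V$ and every complex symmetric matrix $\chi$.

*Proof.* Double the auxiliary coordinates $w$, letting $F_1$ ignore the new half. Put

$$\Gamma=1-(\chi-1)\otimes\begin{pmatrix}1&i\\ i&-1\end{pmatrix}.$$

The second term is symmetric and squares to zero. So $\Gamma$ is symmetric, its only eigenvalue is 1, and the upper left block of $\Gamma^{-1}$ is $\chi$.

Consider $\lambda^2(0,-\Gamma w)+\lambda F_1+F_2\in\mathcal V$ and set $w=W/\lambda$. The discarded components along $(Z,w)$ and $(\bar Z,\bar w)$ have bounded coefficients, and $Z$ is within $O(\lambda^{-2})$ of $Q_m$. Therefore

$$\dot Z=F_2+R[W]+O(1/\lambda),\qquad \lambda^{-2}\dot W=-\Gamma W+(S,0)+O(1/\lambda).$$

Reduction as $\lambda\to\infty$ gives the claim. ∎

Using separate auxiliary coordinates and a block-diagonal $\chi$, we also realize finite sums of such terms. We apply the lemma in four steps. Write $\partial$ for the gradient in the unconjugated variables, $D=\bar Z\cdot\partial$, and $e_a$ for the basis vectors. The cubic part of Eq. (4) is $\zeta\partial D$ applied to an arbitrary real quartic form.

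(i) For a real cubic form $c(Z)$, the field $\partial[\zeta(\bar wc+wDc)+w'Z_a]$ is basic. Its sources for $(w,w')$ are $(\zeta Dc,Z_a)$. An off-diagonal $\chi$ with entry $i$ gives $w=iZ_a$ and $w'=i\zeta Dc$, and hence the field $i\zeta\partial(Z_aDc-\bar Z_ac)$. Summing over $a$ with $c=c_a$ gives

$$i\zeta\,\partial(\bar Z\cdot\mathcal T\mathbf c),\qquad \mathcal T\mathbf c=\partial(Z\cdot\mathbf c)-2\mathbf c .$$

Euler's identity gives $Z\cdot\mathcal T\mathbf c=2Z\cdot\mathbf c$, so $\mathcal T^2=4$ and $\mathcal T$ is invertible. We may therefore add to $\mathcal V$ all fields $i\zeta\partial\Phi$, where $\Phi$ has real coefficients and bidegree $(3,1)$ in $(Z,\bar Z)$.

(ii) Take $\Phi=\bar wc+w'P$, with $P$ of bidegree $(2,1)$. The sources are $(0,i\zeta P)$. An off-diagonal $\chi$ gives $w'=0$ and makes $w$ any complex multiple of $P$. We obtain the complex span of the fields $\bar P\,\partial c$, so $P$ and $c$ may now have complex coefficients.

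For any complex matrix $B$, put $c=(\ell\cdot Z)^3/3$ and $\bar P=(\bar\ell\cdot\bar Z)^2(\bar\ell\cdot BZ)$, and average over a standard complex Gaussian vector $\ell$. By Wick's theorem the span contains

$$2|Z|^4BZ+4|Z|^2(Z\cdot BZ)\bar Z,$$

which equals $2BZ$ on $Q_m$. All linear maps may thus be added to $\mathcal V$.

(iii) Take $F_1=we_a+i\zeta\partial(w'P)$ with an off-diagonal $\chi$. This gives every complex multiple of $Pe_a$, and so all cubic maps.

(iv) Suppose that all maps of degree at most $2q+1$ are realizable, with $q\ge1$. Take $F_1=(wZ_a\bar Z_be_c,\ P)$, with $P$ of bidegree $(q+1,q)$, and $\chi=1$. This gives all maps of degree at most $2q+3$.

Polynomial fields are $C^2$-dense, by the Weierstrass theorem and averaging over the phase. Hence $X$ is realizable. Combining this with Eq. (6), we obtain a normally attracting manifold $\mathcal M_0$ of Eq. (3). It is a torus bundle over $Q_m$, and the motion on its base is as close to $X/T$, relative to the scale $1/T$, as we wish.

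*Pump set-up.* We now produce the matrices $G_j$ with two intensities. This takes three stages: a bounded profile, a choice of wave vectors, and a binary pattern.

First treat the phases $\vartheta_r=k_r\cdot x$ as independent angles. A formal difference $k-l\ne0$ determines $(k,l)$ up to replacement by $(-l,-k)$, and $G_j$ respects this symmetry. So the $G_j$ define a real trigonometric polynomial $h_0(\vartheta)$ of degree two and mean zero. For large $d$, their Hilbert–Schmidt norms give $\|h_0\|\le2\gamma\sqrt\mu$.

The peaks of $h_0$ may be too high, so we remove them by iterated clipping, as in Ref. [15]. Hypercontractivity of the Poisson kernel [16] gives $\|f\|_{L^6}\le5\|f\|$ for polynomials of degree at most two in any number of angles. Let $[f]$ be $f$ clipped at $\pm b\|f\|$, with $b=90\mu^{1/4}$. Then

$$\|f-[f]\|\le\frac{\|f\|_{L^6}^3}{b^2\|f\|^2}\le\frac{\|f\|}{64\sqrt\mu}.$$

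Let $h_{i+1}$ be the part of $h_i-[h_i]$ of degree at most two. The sum $\sum_i[h_i]$ has $h_0$ as its part of degree at most two. It is bounded by $2b\|h_0\|\le0.36\,\alpha_1$ and lies within $\gamma/16$ of $h_0$ in $L^2$. Take a high Fejér mean and restore the finitely many coefficients of degree at most two. This gives a trigonometric polynomial $h$, whose part of degree at most two is $h_0$, with

$$|h|<\alpha_1/2,\qquad\|h-h_0\|\le\gamma/12. \tag{7}$$

Second, choose distinct rational radii, with no integer ratios, such that the distribution of $R_1,\dots,R_M$ approximates $\nu$. For $k,l\in\Lambda$ define the detunings

$$\Omega^1_{kl}(p)=(k-l)\cdot(p-l)\quad(k\ne l),\qquad \Omega^2_{kl}(p)=(p-k)\cdot(p-l)\quad(k\ne-l).$$

Fix a large $L\ge\deg h+2$. We require three properties of the directions.

- **(G1)** Three distinct points of $\Lambda$ form a right angle only if they lie on one shell and the outer two are opposite. Chords $k-l$ and $k'-l'$ are parallel only if $\{k',l'\}=\pm\{k,l\}$.
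- **(G2)** The integer combinations $\sum m_rk_r$ with $\sum|m_r|\le L$ are distinct. The only ones lying on a shell are the elements of $\Lambda$.
- **(G3)** At each $p\in\mathbb R^2\setminus\Lambda$, at most $C_M=66(M+1)$ detunings vanish.

Conditions (G1) and (G2) exclude the zeros of finitely many nonzero analytic functions of the directions. For (G2), note that $|\sum m_rk_r|$ is constant only if at most one $m_r$ is nonzero. That case is settled by the choice of radii.

For (G3), fix $p\notin\Lambda$ and one of $k,l$. A vanishing detuning confines the other vector to a line, or to a circle that is not a shell. Each vector therefore occurs in at most $8(M+1)$ vanishing detunings. At most $2(M+1)$ have $l=-k$, since then $l$ lies on the circle with diameter $[0,p]$.

Suppose that three vanishing detunings involved six different directions. Three of the directions would then be determined, up to finitely many choices, by the others and the two coordinates of $p$. Such configurations form a semialgebraic set of positive codimension. Outside this set, four directions meet all vanishing detunings with $l\ne\pm k$, which gives (G3).

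The excluded configurations are nowhere dense, and rational points are dense on each shell. We choose rational vectors satisfying (G1)–(G3), with nearly equally spaced directions in each $\Lambda_j$ with $j\ge1$ and in each group sharing a $\xi$. We multiply them by a common denominator $K_0$ and put $\kappa=K_0K$. By (G2), the bounds (7) still hold after the substitution $\vartheta_r=k_r\cdot x$.

Third, we pass to two levels. For a periodic function $f$, let $\mathcal R[f]$ be its resonant part: the matrix with entries $\hat f(p-p')$ when $|p|=|p'|$ and $p-p'\in\mathbb Z^2$, and zero otherwise. We allow $p\in K^{-1}\mathbb Z^2$. A nonzero vector is a chord of a given circle at most twice [17]. The Hilbert–Schmidt bound on each circle therefore gives

$$\|\mathcal R[f]\|\le|\hat f(0)|+\sqrt2\,\|f\|. \tag{8}$$

**Lemma 2.** There are patterns $\alpha_*$ with values $\alpha_0$ and $\alpha_0+\alpha_1$ for which $\|\mathcal R[\alpha_*-\bar\alpha-h]\|$ is arbitrarily small, uniformly in $K$.

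*Proof.* Divide the cell into $J^2$ square pixels. Independently make each pixel bright with probability $1/2+h/\alpha_1$, evaluated at its centre. Up to a uniformly small term, $\alpha_*-\bar\alpha-h$ is a function $\varrho$ with independent, bounded, mean-zero pixel values. Hoeffding's inequality and a union bound over the $J^2$ discrete frequencies give a pattern with $\sup|\hat\varrho|\le C\sqrt{\log J}/J$.

Split $\varrho$ at the frequency $\rho=J^{5/4}$. Translation by $y$ changes $\varrho$ by $O(\sqrt{J|y|})$ in $L^2$. So the high part has norm $O(\sqrt{J/\rho})\to0$, and Eq. (8) applies to it. A strictly convex arc of length $O(\rho)$ contains $O(\rho^{2/3})$ lattice points [18]. The low part thus has row and column sums $O(J^{-1/6}\sqrt{\log J})\to0$. ∎

*Stability.* We must show that all waves outside $K\Lambda$ are damped, including those that do not share the period of the pump. Let $\psi_0(s)$ be the free wave (2) with fixed $u\in\mathcal M_0$. In the interaction picture, the linearization about it is

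$$\mathcal B(s)v=e^{-is\Delta}\left[(\alpha-2\zeta|\psi_0|^2)e^{is\Delta}v-\zeta\psi_0^2\,\overline{e^{is\Delta}v}\right].$$

**Lemma 3.** Take $d$, and then $J$, large. For each $\tau>0$ and all large $K$, every $v$ without Fourier components in $K\Lambda$ satisfies

$$\frac1\tau\int_0^\tau{\rm Re}\langle v,\mathcal B(s)v\rangle\,ds\le-\frac\gamma2\|v\|^2. \tag{9}$$

*Proof.* We first show that, for large $K$, at most $C_M$ detunings satisfy $|\Omega(p)|\le K^{-3/2}$ at any $p\in K^{-1}\mathbb Z^2\setminus\Lambda$. Otherwise a fixed larger set of detunings does so along a sequence $p_K$. After passing to a subsequence there are three cases.

- If $p_K\to p\notin\Lambda$, (G3) is violated.
- If $p_K\to\infty$ in a direction $e$, only $\Omega^1_{kl}$ with $(k-l)\cdot e=0$ can occur. By (G1) there are at most four.
- If $p_K\to p\in\Lambda$ from a direction $e$, then $|p_K-p|\ge1/K$ forces $\Omega(p)=e\cdot\nabla\Omega(p)=0$. For $\Omega^1$ this again leaves four pairs. For $\Omega^2$, (G1) forces $p\in\{k,l\}$, and then $(k-l)\cdot e=0$. This leaves at most five.

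Each case is a contradiction.

Now estimate the terms of $\mathcal B$. The mean gain and mean density contribute $\bar\alpha-2\sigma\|u\|^2=-\gamma+O(1/d)$.

For any bounded $f$, the operator $e^{-is\Delta}f(Kx)e^{is\Delta}$ has period $2\pi/K$. Its average is therefore $\mathcal R[f]+O(1/K\tau)$. By Eqs. (7) and (8), $h-h_0$ contributes at most $\gamma/8$. The pixel error is negligible by Lemma 2.

The spatial mean of $\psi_0^2$ couples $p$ to $-p$. Each $p$ is nearly resonant with at most one shell. By Eq. (5), this term contributes at most $\gamma/8+O(1/d)+o(1)$.

The remaining terms come from $h_0$ and from the nonconstant parts of $|\psi_0|^2$ and $\psi_0^2$. Each has a coefficient $O(1/d)$ and oscillates with frequency $2K^2\Omega^1_{kl}(p)$ or $2K^2\Omega^2_{kl}(p)$. Those with $|\Omega|>K^{-3/2}$ average to $O(1/\tau\sqrt K)$. By the count above, the others have row and column sums $O(C_M/d)$.

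The total is at most $-3\gamma/4$ plus errors that can be made arbitrarily small. The constants in the $O(1/d)$ terms do not depend on $h$, the directions or the pattern, so $d$ can be fixed before these are chosen. ∎

We now construct $\mathcal M$ among solutions $\psi=\Psi(Kx,t)$. Multiplication by the discontinuous $\alpha_*$ is unbounded on $H^2$. To handle this, put

$$V=\Psi+iK^{-2}(1-\Delta)^{-1}\alpha_*\Psi .$$

This change of variable is $1+O(K^{-2})$ on $H^2$. In the linear part it replaces $\alpha_*$ exactly by $(1-\Delta)^{-1}\alpha_*(1-\Delta)$, which is bounded on $H^2$ and has the same resonant part.

After removal of the rotation $e^{itK^2\Delta}$, the equation becomes

$$\dot V=\eta K^2\Delta V+F(K^2t,V)+O(K^{-2}+\eta).$$

Here $F$ is $2\pi$-periodic in its first argument. Since $H^2$ is an algebra, $F$ and the remainder are smooth in $V$, uniformly on bounded sets.

Replacing $F$ by its mean changes the flow by $o(1)$ in $C^1$ over bounded times, uniformly in $\eta$. To see this, split Duhamel's integral into periods and freeze both $V$ and the heat factor on each period. The bound $\|e^{\eta'(t+s)\Delta}-e^{\eta't\Delta}\|\le\min(1,s/t)$, valid for all $\eta'\ge0$, makes the total error $O(K^{-2}\log K)$. The same estimate applies to the variational equation, and Gronwall's inequality completes the comparison.

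Define a reference equation by making two further changes in the averaged one. Replace $\mathcal R[\alpha_*]$ by $\mathcal R[\bar\alpha+h]$, and drop the heat term on the finite-dimensional span $E$ of the modes in $\Lambda$. Both changes are small in operator norm when $J$ is large and $\eta_*K^2$ is small.

By (G1) and (G2), $E$ is invariant under the reference equation, which reduces there to Eq. (3). Its linearization along $\mathcal M_0$ also preserves $E^\perp$. On $E^\perp$, the limit $K\to\infty$ of Eq. (9) gives $L^2$ decay at the rate $\gamma/2$, and the heat term only adds damping. A resonant interaction with $E$ changes $|p|^2$ by a bounded amount, so the commutator with $\Delta$ is bounded on $L^2$. The $H^2$ norm therefore decays as $(1+t)e^{-\gamma t/2}$.

Tangential rates are $O(1/d)$. Hence $\mathcal M_0$ is normally attracting for the reference equation, uniformly in $\eta$. Apply persistence to the map over a time that is a large multiple of $2\pi$, for which the free rotation is the identity. This gives a manifold $\mathcal M$ for Eq. (1), as close to $\mathcal M_0$ as we wish. Both the free rotation and the reference flow preserve $\mathcal M_0$, so local uniqueness makes $\mathcal M$ invariant for all times.

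It remains to treat perturbations with Fourier support outside $K\mathbb Z^2$. The linearization about a solution on $\mathcal M$ preserves this subspace. Over a short time $\tau$, the solution differs from a free wave $\psi_0$ by $O(\tau)+o(1)$ in $L^\infty$. In the interaction picture, a perturbation with $\|v(0)\|=1$ obeys $\|v(s)-e^{\eta s\Delta}v(0)\|\le C\tau$.

If $\|e^{\eta\tau\Delta}v(0)\|\le1-(C+\gamma)\tau$, then $\|v(\tau)\|\le1-\gamma\tau$. Otherwise

$$\|e^{\eta s\Delta}v(0)-v(0)\|^2\le1-\|e^{\eta\tau\Delta}v(0)\|^2=O(\tau),$$

and the energy identity together with Eq. (9) gives $\|v(\tau)\|^2\le1-\gamma\tau+O(\tau^{3/2})+o(1)\tau$. Fixing $\tau$ small, we obtain $L^2$ decay at the rate $\gamma/4$ in both cases.

To upgrade this to $H^2$, return to the original variables and differentiate the linearized equation in time. Then $\partial_tv$ solves the same equation with a source bounded in $L^2$ by $C\|v\|_{L^\infty}$. The equation gives $\|v\|_{H^2}\le C(\|\partial_tv\|+\|v\|)$, so $\|v\|_{L^\infty}\le\delta\|\partial_tv\|+C_\delta\|v\|$ for any $\delta>0$. Gronwall's inequality yields $H^2$ decay at the rate $\gamma/8$. Thus $\mathcal M$ is normally attracting in the full box.

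Each member of the sequence in the theorem is obtained by choosing, in this order,

$$\text{the basic field},\quad \xi,\quad M,\quad d,\quad h,\quad\Lambda,\quad\tau,\quad J,\quad K,\quad\eta_*,$$

with all errors tending to zero, $L\to\infty$, and $M\to\infty$ if $\beta<1$.

For part (a), the modes are $\iota_0e_1,\dots,\iota_0e_m$, and $\pi$ retracts their normalized amplitudes to $Q_m$. The free rotation does not change $\pi$. So (a) follows from the $C^1$ comparison of the flows, with derivatives measured in a metric that makes $\pi$ a Riemannian submersion.

For part (b), a fixed-time map of $X$ has a trapping region carrying strictly invariant cones about $n$-dimensional subspaces, and it more than doubles the vectors in these cones. This property is $C^1$-open, so it holds on the base of $\mathcal M_0$. Lift the cones by requiring that $D\pi\,v$ lie in the base cone and that $|v|\le C|D\pi\,v|$. The flow is isometric along the fibres and has bounded shear. For large $C$, the lifted cones are therefore strictly invariant and exponentially expanded. They persist on $\mathcal M$, since $J$, $K$ and $\eta_*$ are chosen last. Every orbit in the trapping region expands an $n$-dimensional subspace exponentially, and these orbits attract an open set of data.

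*Coherence, vortices and spectrum.* On $\mathcal M$, up to a uniformly small error,

$$\psi(x+y/\kappa,t)=\sum_rc_r(t)\cos(Kk_r\cdot x+k_r\cdot y/K_0),\qquad c_r=O(d^{-1/2}).$$

By (G2), its spatial moments up to order $L$ are those of a sum with independent uniform phases. Cumulants of order above two therefore tend to zero as $d\to\infty$. Since the directions equidistribute, the covariance and pseudo-covariance are, up to $o(1)$,

$$\sum_jN_jJ_0(R_j|y-y'|)\qquad\text{and}\qquad\sum_j\Pi_j\,e^{-2i\kappa^2R_j^2t}J_0(R_j|y-y'|).$$

The frequencies in the second sum are distinct and large. Its mean square in time is thus at most $\sum_j|\Pi_j|^2+o(1)\le\sum_{j\ge1}N_j^2+o(1)$, which tends to zero. All moments consequently converge to those of the circular Gaussian field, and these determine its law. The rescaled wave numbers are bounded, which gives tightness in the locally uniform topology. This proves (c) and completes the proof of the theorem. ∎

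We close with five consequences.

1. **Intensity statistics.** For every $q$, $g_q=\langle|\psi|^{2q}\rangle/\langle|\psi|^2\rangle^q\to q!$.

2. **Spectrum.** Letting $\beta\to0$ along a diagonal sequence gives any spectrum $\nu$. The choice $\nu(dR)\propto R^{1-s}dR$ gives $n_k\sim k^{-s}$, for any $s$ and over any finite number of decades. Equation (3) has no scattering between shells, so such a spectrum does not by itself indicate a cascade.

3. **Vortices.** The limiting field has nondegenerate zeros of mean density $\int R^2d\nu_\beta/4\pi$ [19]. Each has winding number $\pm1$ and survives uniformly small perturbations. By Fatou's lemma, the mean vortex density on $\mathcal M$ is at least $(1-o(1))\,\kappa^2\int R^2d\nu_\beta/4\pi$.

4. **Loss of the condensate.** Take $m=2m_1$ and the submanifold $Z=(z,iz)/\sqrt2$ of $Q_m$, and make it strongly attracting. Let the occupations $|z_a|^2$ follow a flow with a hyperbolic attractor inside the region $0<|z_a|^2<2/m_1$. For large $m_1$, an embedded Anosov flow supplies any desired number of unstable directions. Let $\arg z_a$ rotate at the rate $a\omega$. Averaging $|\psi\rangle\langle\psi|/N$ over times of at least $T$ removes the blocks between shells as $K\to\infty$, and the entries between different $z_a$ as $\omega\to\infty$. The largest eigenvalue, which is the condensate fraction, is then at most $\max(2/m_1,\max_{j\ge1}N_j/N)+o(1)$. For $\beta=1$ all but a vanishing fraction of the particles take part in the chaos. For $\beta<1$ the other shells form a background that is quasi-periodic at leading order.

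5. **A limit of the $g_2$ test.** Take $\beta=1$ and let $X$ have a linearly stable equilibrium. The fibres of $\pi$ are then orbits of the global phase, so the flow descends to $Q_m$. Its time-$T$ map has an isolated attracting fixed point, which the whole flow must fix. This is a stable, stationary, fully coherent state with $g_q\to q!$. Spatially averaged intensity moments therefore cannot establish loss of coherence without a temporal measurement.

In summary, two pump intensities of arbitrarily small contrast can sustain a stable state with Gaussian statistics, a prescribed spectrum, a dense population of vortices, an arbitrarily small condensate fraction and chaos of any dimension. The geometry of the pattern alone can impose any finite-dimensional dynamics on the field, to any accuracy. Quantitative bounds on the pattern size, and corresponding proofs for the superfluid and strong regimes, remain open.
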